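\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newenvironment{algo}[1]{\begin{mdframed}[nobreak=true]\centerline{#1}\smallskip\noindent\ignorespaces}{\end{mdframed}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathrm H}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\ty}{\tilde{\boldsymbol y}}
\newcommand{\tY}{\tilde{\boldsymbol Y}}
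\newcommand{\LDC}{\ensuremath{\mathsf{LDC}}}
\newcommand{\aLDC}{\ensuremath{\mathsf{aLDC}}}
\newcommand{\paLDC}{\ensuremath{\mathsf{paLDC}}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Sync}{\mathsf{Sync}}
\newcommand{\Ham}{\mathsf{Ham}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\Read}{\texttt{Read}}
\newcommand{\Collect}{\texttt{Collect}}
\newcommand{\Halve}{\texttt{Halve}}
\newcommand{\Fine}{\texttt{FineSearch}}
\newcommand{\Coarse}{\texttt{CoarseSearch}}

\title{Ideal Amortized Locally Decodable Codes\\ for Worst-Case Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An amortized Locally Decodable Code (\aLDC) allows any $\kappa$ or more consecutive message bits to be recovered from a corrupted codeword with few queries per recovered bit. It is \emph{ideal} if its rate, its error tolerance and this cost per bit are all constant. Blocki and Zhang (ITC'25) constructed ideal \aLDC s for insertions and deletions (Insdel errors) when the parties share a secret key or the channel is resource-bounded. They left the worst-case setting open, even for Hamming errors.

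Our first contribution is an explicit ideal Insdel \aLDC\ for worst-case errors, with no key and no restriction on the channel. For $k$-bit messages it has $\kappa=k/2^{\Omega(\sqrt{\log k})}$; no ideal code with $\kappa=o(k)$ was previously known in this setting. Our second contribution is a Hamming-to-Insdel compiler that accepts every non-adaptive \aLDC, without the consecutive interval querying hypothesis. Its search costs $\tilde O(\log n)$ queries instead of $O(\log^4 n)$, which is optimal up to $\mathrm{poly}(\log\log n)$ factors. With a private key, it lowers $\kappa$ from $O(\log^5 n)$ to $\tilde O(\log^2 n)$ for negligible error and to $\tilde O(\log n)$ for constant error. We prove a lower bound of $\Omega(\log n)$ that holds even for adaptive decoders.
\end{abstract}

\section{Introduction}

A Locally Decodable Code (\LDC) encodes a $k$-bit message into an $n$-bit codeword so that each message bit can be recovered with few queries, even after a constant fraction of the codeword is corrupted. Katz and Trevisan showed that rate, error tolerance and locality cannot all be constant \cite{KT00}. The best known locality at constant rate and error tolerance is $2^{O(\sqrt{\log n\log\log n})}$ \cite{KMRS17}. For insertions and deletions, Gupta ruled out constant locality at every rate, even with shared randomness \cite{Gup24}. Appendix~\ref{app:related} discusses related work in more detail.

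Blocki and Zhang \cite{BZ25a} proposed to amortize. Their decoder is given an interval of at least $\kappa$ message positions, and its \emph{amortized locality} is its number of queries divided by the length of the interval. A code with constant rate, constant error tolerance and constant amortized locality is called \emph{ideal}. Every good code is ideal for $\kappa=\Omega(k)$, since the decoder can afford to read everything. The problem is to make $\kappa$ smaller.

In \cite{BZ25b}, Blocki and Zhang gave a compiler from Hamming \aLDC s to Insdel \aLDC s. It preserves ideal parameters if the Hamming decoder reads its input in consecutive intervals of length $\Omega(\log^4 n)$. They built such a Hamming code from a secret key and obtained ideal Insdel \aLDC s with $\kappa=O(\log^5 n)$ for private-key and resource-bounded settings. They asked whether a suitable Hamming code exists for worst-case errors. More recently they constructed ideal \emph{relaxed} Hamming \aLDC s, whose decoder may refuse to answer, and noted that no ideal \aLDC\ is known against an unbounded channel \cite{BZ26}.

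\medskip
\emph{Do ideal \aLDC s with $\kappa=o(k)$ exist for worst-case errors? If so, can they also tolerate insertions and deletions?}

\subsection{Our Contributions}

We answer both questions positively. All of our codes are binary, and their algorithms run in polynomial time. The notation $\tilde O$ hides powers of $\log\log n$.

\begin{informal}[Informal, see Theorem~\ref{thm:hamming} and Corollary~\ref{cor:main}]
There are ideal Insdel \aLDC s for worst-case errors with $\kappa=k/2^{\Omega(\sqrt{\log k})}$ and failure probability $2^{-k^{1/3}}$.
\end{informal}

The passage from Hamming to Insdel errors uses a new compiler. It no longer needs the Hamming decoder to query intervals. It also reduces the $O(\log^4 n)$ search cost of \cite{BBGKZ20,BZ25b}, which improves the known compilers for ordinary \LDC s as well.

\begin{informal}[Informal, see Theorem~\ref{thm:compiler}]
Every non-adaptive Hamming \aLDC\ yields an Insdel \aLDC\ with the same rate, error tolerance and amortized locality up to constant factors, and with $\kappa$ larger by a factor $\tilde O(\log n)$. For decoders that do query intervals, length $\tilde O(\log n)$ suffices and $\kappa$ is unchanged.
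\end{informal}

In the private-key setting of \cite{BZ25b}, we determine the best $\kappa$ for constant failure probability up to $\mathrm{poly}(\log\log n)$ factors.

\begin{informal}[Informal, see Theorems~\ref{thm:private} and~\ref{thm:lower}]
There are ideal private-key Insdel \aLDC s with failure probability $\eps$ and $\kappa=\tilde O(\log n)\cdot\log(1/\eps)$. Every such code has $\kappa=\Omega(\log(n/\eps))$.
\end{informal}

\paragraph*{What Remains Open}
One would most like a worst-case ideal \aLDC\ with polylogarithmic $\kappa$. We do not achieve this, and it would give a constant-rate \LDC\ with polylogarithmic locality, which is a long-standing open problem. We also do not achieve or rule out $\kappa=k^{1-\Omega(1)}$. We do prove that the exponent $\sqrt{\log k}$ is the best possible for our type of construction (Proposition~\ref{prop:limit}). In the private-key setting, a gap remains between $\log n+\log(1/\eps)$ and $\log n\cdot\log(1/\eps)$ when $\eps$ is small.

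\subsection{Technical Overview}

\paragraph*{Recalling the Earlier Compilers}
The compilers of \cite{OP15,BBGKZ20,BZ25b} cut a Hamming codeword into blocks and attach an index to each block. The decoder finds a block by noisy binary search. The search has $\log n$ rounds, each round takes $\log^2 n$ samples, and each sample reads a full index of $\log n$ bits. We keep this outline, including the idea of \cite{BBGKZ20} that most blocks see a low density of errors at every scale.

\paragraph*{Challenge 1: Searching Without Reading Whole Indices}
One round of the search needs only a constant number of bits of an index, namely those at the current scale. We therefore use very short \emph{cells}, grouped into \emph{frames}. A cell stores its own index modulo a small number, which supports a cheap search among nearby cells. It also stores one symbol of a Reed--Muller encoding of the index of its frame. The outer search obtains the bits it needs by local decoding, and each local query is served by the inner search.

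\paragraph*{Challenge 2: Decoders That Do Not Query Intervals}
We interleave many Hamming codewords and decode them with the same coins. A single query then becomes an interval. Some of the codewords will be decoded wrongly, and a code across the codewords repairs them.

\paragraph*{Challenge 3: Many Disjoint Recovery Sets}
Suppose the message has $K$ blocks. To resist worst-case errors, each block needs $\Omega(K)$ disjoint recovery sets, each about as large as one block. We adapt an idea that Ye and Barg used for distributed storage \cite{YB17}. The data is arranged in layers. Each layer is a Reed--Solomon syndrome in which every block contributes one symbol, at an evaluation point that depends on the layer. We add up $K$ layers in which the point of block $i$ takes $K$ values while the other points barely move. The sum involves only $O(K)$ points, so it reveals $K$ symbols of block $i$. Storing the Fourier transform of the layers makes these sums available in $K$ disjoint ways. Keeping the other points exactly fixed would need exponentially many layers. A Nisan--Wigderson design \cite{NW94} keeps them nearly fixed with $2^{O(\log^2K)}$ layers.

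\paragraph*{Challenge 4: Errors Inside a Recovery Set}
A recovery set must be read without a single error, yet all of them may be corrupted. We place independent copies of the code in the columns of a plane and extend the data to low-degree polynomials. Our recovery sets are cosets of a subgroup, so a family of parallel lines of \emph{any} slope cuts a recovery set out of every column. The decoder picks a random family and corrects each line separately. Nothing it reads is wasted beyond a constant factor.

\subsection{Preliminaries}

\paragraph*{Notation}
Logarithms are in base $2$. We write $\Ham$ for Hamming distance and $\ED$ for the least number of insertions and deletions that turn one word into another. A word $\ty$ is \emph{$\delta$-Hamming-close} to $\by\in\{0,1\}^n$ if $\Ham(\by,\ty)\le\delta n$, and \emph{$\delta$-edit-close} if $\ED(\by,\ty)\le2\delta n$. As in \cite{BZ25b}, the decoder knows the length of the received word. Error tolerances are constants and lengths are sufficiently large. Throughout,
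\[b(m):=\lceil \log m\cdot(\log\log m)^6\rceil .\]

\begin{definition}[\aLDC\ \cite{BZ25a,BZ25b}]
A code $\Enc:\{0,1\}^k\to\{0,1\}^n$ with decoder $\Dec$ is a Hamming (resp.\ Insdel) $(\alpha,\kappa,\delta,\eps)$-\aLDC\ if the following holds for every message $\bx$, every $\ty$ that is $\delta$-Hamming-close (resp.\ $\delta$-edit-close) to $\Enc(\bx)$, and every interval $I\subseteq[k]$ with $|I|\ge\kappa$. The decoder $\Dec^{\ty}(I)$ makes at most $\alpha|I|$ queries and outputs $\bx[I]$ with probability at least $1-\eps$.
\end{definition}

A decoder is \emph{non-adaptive} if its queries depend only on $I$ and its coins. It is \emph{$t$-consecutive interval querying} if it reads intervals of $t$ positions, each counted as $t$ queries. When the message is cut into parts of length $a$, an interval with $|I|\ge a$ meets at most $3|I|/a$ parts. We use four standard facts.
\begin{enumerate}
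\item There are constants $R_0,\theta_0\in(0,1)$ such that, for every large $N$, an efficient code $(\Enc_0,\Dec_0)$ maps $\lfloor R_0N\rfloor$ bits to $N$ bits and corrects $\theta_0N$ errors \cite{Jus72}.
\item A univariate polynomial of degree at most $d$ is efficiently recovered from $N$ evaluations with fewer than $(N-d)/2$ errors.
\item The average of $N$ independent $[0,1]$-valued variables exceeds its mean by $\zeta$ with probability at most $\exp(-2\zeta^2N)$. The same holds for sampling without replacement \cite{Hoe63}.
\item (Hardy--Littlewood maximal inequality.) Let $g\ge0$ be a periodic function on $\Z$ with mean $\bar g$. The set of $i$ such that $g$ has average above $\zeta$ on some interval $[i-r,i+r]$ has density at most $3\bar g/\zeta$.
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:compiler} gives the compiler. Section~\ref{sec:worst} constructs the worst-case Hamming code, compiles it, and proves the limit on the construction. Subsection~\ref{sub:hamming} can be read without Section~\ref{sec:compiler}. Section~\ref{sec:private} treats the private-key setting.

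\section{The Hamming \aLDC\ to Insdel \aLDC\ Compiler}\label{sec:compiler}

The compiler rests on the following theorem, which turns a word with edit errors into a virtual word with Hamming errors.

\begin{theorem}\label{thm:sync}
There is an absolute constant $C$ such that, for every constant $\delta>0$ and all large $m$, there are an encoder $\Sync:\{0,1\}^m\to\{0,1\}^n$ with $n\le Cm$ and a randomized oracle algorithm with the following property. For every $\by$ and every $\tY$ that is $\delta$-edit-close to $\Sync(\by)$, the word $\tY$ and the coins of the algorithm define a word $\ty\in\{0,1\}^m$ such that
\begin{enumerate}
\item any $t$ consecutive bits of $\ty$ are computed with at most $C(t+b(m))$ queries to $\tY$, and
\item $\Ham(\by,\ty)\le C\delta m$ except with probability $2^{-\sqrt m}$.
\end{enumerate}
\end{theorem}

We may assume $\delta\le1/64$, since otherwise the second item is vacuous for $C\ge 64$. The encoder uses a short inner code whose words can be recognized without knowing where they begin.

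\begin{lemma}\label{lem:inner}
There is a constant $\theta>0$ such that, for all large $w$ and $\ell=60w$, some map $c:\{0,1\}^{3w}\to\{0,1\}^\ell$ has the following property. If $c(v)$ is within edit distance $2\theta\ell$ of a substring of $c(v_1)\circ\dots\circ c(v_a)$, then $v\in\{v_1,\dots,v_a\}$. The map can be found in time $2^{O(w)}$.
\end{lemma}
\begin{proof}
For $\theta\le1/2$ the substring has length at most $2\ell$, so it meets at most three words and it suffices to treat $a=3$. A string of length at most $2\ell$ is within distance $2\theta\ell$ of $2^{O(\theta\log(1/\theta))\ell}$ strings of length $\ell$. This is at most $2^{\ell/4}$ for small $\theta$. Choose $c$ at random. If $v\notin\{v_1,v_2,v_3\}$, then $c(v)$ is independent of the other three words. So the expected number of violating quadruples is at most $2^{12w}(3\ell)^22^{-3\ell/4}<1$. The method of conditional expectations gives the running time.
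\end{proof}

\paragraph*{Parameters}
Let $\Lambda=\lceil\log m\rceil$ and $\mu=\lceil\log\Lambda\rceil$. Let $q$ be the least power of two above $2\mu$, and set
\[F=q^\mu,\qquad w=\log F=\Theta(\mu\log\mu),\qquad \ell=60w.\]
Let $B$ be the least power of two with $Bw\ge\Lambda\mu^6$. A \emph{piece} is a string of $\lfloor R_0Bw\rfloor=\Theta(b(m))$ bits. Let $T$ be the least power of two such that $T/B$ pieces hold $m$ bits. For large $m$ we have $q\ge256$, $B\le F=m^{o(1)}$, $256F\mid T$ and $T\le m$.

There are $T$ \emph{cells}, numbered from $0$. Cell $i=fF+o$ with $0\le o<F$ lies in \emph{frame} $f$ at \emph{offset} $o$. We identify offsets with points of $\F_q^\mu$, and residues modulo $256$ with distinct elements of $\F_q$. For each $j\ge0$ with $256\cdot2^jF\le T$, let $\langle j\rangle\in\{0,1\}^\mu$ be the binary expansion of $j$. For each frame $f$, fix a multilinear polynomial $G_f:\F_q^\mu\to\F_q$ such that, for all these $j$,
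\[G_f(\langle j\rangle)=\lfloor f/2^j\rfloor \bmod 256 .\]

\begin{algo}{$\Sync(\by)$}
\begin{enumerate}
\item Pad $\by$ and cut it into $T/B$ pieces. Encode each piece with $\Enc_0$ into $Bw$ bits, and give $w$ of these bits to each of $B$ consecutive cells as its \emph{payload}.
\item The \emph{label} of cell $i=fF+o$ is $v_i=(i\bmod 256F,\ G_f(o),\ \text{payload of }i)$, padded to $3w$ bits.
\item Output $\bY=c(v_0)\circ\dots\circ c(v_{T-1})$, of length $n=T\ell=\Theta(m)$.
\end{enumerate}
\end{algo}

\subsection{Good Cells}

The decoder truncates $\tY$, or pads it with zeros, to length $n$. Now $\ED(\bY,\tY)\le4\delta n$. An optimal edit sequence splits $\tY$ as $\tY_0\circ\dots\circ\tY_{T-1}$, where the numbers $e_i=\ED(c(v_i),\tY_i)$ sum to at most $4\delta n$. We extend words, cells, frames and labels periodically to $\Z$. Let $\tY_i$ occupy the positions $[p_i,p_{i+1})$, with $p_0=0$, and let $\cell(p)$ be the cell that contains position $p$.

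Fix an absolute constant $\eta\le\min\{1/120,\theta/7\}$. Lemma~\ref{lem:collect} imposes one more upper bound on it.

\begin{definition}[Good Cell]
Cell $i$ is \emph{good} if $\sum_{|u-i|\le r}e_u\le\eta\ell(2r+1)$ for all $r\ge0$. For a set $\Omega$ of cells, $\Omega^+$ is the set of $i$ such that $|\Omega\cap[i-r,i+r]|>\eta(2r+1)$ for some $r\ge0$.
\end{definition}

Let $\Omega_0$ be the set of cells that are not good, and let $\Omega_1=\Omega_0^+$. Call a frame \emph{bad} if more than $\eta F$ of its cells lie in $\Omega_1$. Let $\Omega_2$ consist of $\Omega_1$ and all cells within distance $3$ of a bad frame, and let $\Omega_3=\Omega_2^+$. Then $\Omega_0\subseteq\Omega_1\subseteq\Omega_2\subseteq\Omega_3$. Three uses of the maximal inequality and one of Markov's inequality show that
\begin{equation}\label{eq:density}
\Omega_3\text{ has density }O(\delta).
\end{equation}
Since $|p_{u+1}-p_u-\ell|\le e_u$, every good cell $i$ satisfies
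\begin{equation}\label{eq:drift}
|p_u-p_i-(u-i)\ell|\le3\eta\ell|u-i|\le 0.1\,\ell|u-i|\qquad\text{for all }u\in\Z.
\end{equation}

The procedure $\Read(p)$ queries the window $[p-2\ell,p+2\ell]$. It returns all $v$ such that $c(v)$ is within edit distance $\theta\ell$ of a substring of the window. If there are more than seven, it returns nothing.

\begin{lemma}\label{lem:read}
If $u=\cell(p)$ is good, then $v_u\in\Read(p)\subseteq\{v_z:|z-u|\le3\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:drift}, the window contains $\tY_u$ and lies inside cells $u-3,\dots,u+3$. As $e_u\le\theta\ell$, the label $v_u$ qualifies. These seven cells contain at most $7\eta\ell\le\theta\ell$ edits. So for every qualifying $v$, the word $c(v)$ is within distance $2\theta\ell$ of a substring of $c(v_{u-3})\circ\dots\circ c(v_{u+3})$. Apply Lemma~\ref{lem:inner}.
\end{proof}

For $1\le A\le B$, the procedure $\Collect(p,i,A)$ runs $\Read$ at the points $p+a\ell/2$ for all integers $|a|\le20A$. For each $u$ with $|u-i|<A$, it outputs a returned label whose first entry is $u\bmod256F$, or an arbitrary label if there is none. It makes $O(A\ell)$ queries and needs to know only $i\bmod 256F$.

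\begin{lemma}\label{lem:collect}
For $\eta$ small enough the following holds. If $i\notin\Omega_1$ and $|p-p_i|\le8\ell$, then $\Collect(p,i,A)$ outputs at most $\theta_0A$ wrong labels. In particular, $\Collect(p,i,1)$ outputs $v_i$.
\end{lemma}
\begin{proof}
All the points are within $18A\ell$ of $p_i$. By \eqref{eq:drift}, they lie in cells within distance $r=21A$ of $i$. At most $\eta(2r+1)$ of these cells are not good, and their total length is at most $2\eta\ell(2r+1)$. So $O(\eta A)$ points lie in such cells, and they return $O(\eta A)$ labels.

Every other point returns only true labels of cells within distance $r+3$ of $i$. These cells have distinct residues modulo $256F$, because $A\le F$. A good cell $u$ with $|u-i|<A$ has length at least $\ell/2$ and lies within $10A\ell$ of $p$. Hence it contains one of the points, and $v_u$ is returned. In total, $O(\eta A)$ outputs are wrong.
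\end{proof}

\subsection{The Two-Level Search}

Both levels of the search repeatedly halve the uncertainty about $p_i$.

\begin{lemma}\label{lem:sample}
Let $i$ be good, $D\ge16\ell$ and $|p-p_i|\le D$. Let $p'$ be uniform in $[p-D,p+D]$, and let $u=\cell(p')$.
\begin{enumerate}
\item $|u-i|\le3D/\ell$.
\item If $|\Delta-(u-i)|\le D/(4\ell)$, then $|p'-\Delta\ell-p_i|\le D/2$.
\item If $i\notin\Omega^+$, then $\Pr[u\in\Omega]\le7\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|p'-p_i|\le2D$, so \eqref{eq:drift} gives $|u-i|\le2D/(0.9\ell)+1\le3D/\ell$. Applying \eqref{eq:drift} to $u$ and $u+1$ gives $|p'-(u-i)\ell-p_i|\le\ell+12\eta D\le D/4$, and the second item follows. For the third, let $r=\lfloor3D/\ell\rfloor$. The cells of $\Omega\cap[i-r,i+r]$ have total length at most $2\eta\ell(2r+1)\le14\eta D$, and $p'$ has $2D+1$ possible values.
\end{proof}

We call an estimate $\Delta$ \emph{accurate} if $|\Delta-(u-i)|\le D/(4\ell)$. The procedure $\Halve(p,D)$ takes $\Theta(\mu)$ independent samples $p'$, computes an estimate $\Delta$ for each, and returns the median of the values $p'-\Delta\ell$. Suppose that the hypotheses of Lemma~\ref{lem:sample} hold and that each estimate is accurate with probability at least $3/4$. By Hoeffding's inequality, the median is then within $D/2$ of $p_i$ except with probability $\Lambda^{-2}$. The two levels differ only in how they compute $\Delta$. If a step below cannot be carried out, it sets $\Delta=0$.

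\begin{algo}{$\Fine(p,\ i\bmod256F)$}
For $D=16F\ell,\ 8F\ell,\dots,16\ell$, set $p\leftarrow\Halve(p,D)$. Then output $p$. The estimate at $p'$ is computed as follows.
\begin{enumerate}
\item Take any label from $\Read(p')$, with first entry $z\bmod256F$.
\item Let $\Delta$ be the integer of least absolute value that is congruent to $z-i$ modulo $256F$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:fine}
$\Fine$ makes $O(\mu w^2)$ queries. If $i\notin\Omega_1$ and $|p-p_i|\le16F\ell$, then its output is within $8\ell$ of $p_i$ except with probability $1/\Lambda$.
\end{lemma}
\begin{proof}
There are $w+1\le\Lambda$ rounds, each with $O(\mu)$ calls to $\Read$. Consider a round that starts with $|p-p_i|\le D$. By Lemma~\ref{lem:sample}, the cell $u$ is good with probability at least $1-7\eta$. In that case the label belongs to a cell $z$ with $|z-u|\le3$. Then $|z-i|\le48F+3<128F$, so $\Delta=z-i$. This is accurate because $3\le D/(4\ell)$. Take a union bound over the rounds.
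\end{proof}

\begin{algo}{$\Coarse(i)$, for $0\le i<T$}
Set $p\leftarrow i\ell$. For $D=n/16,\ n/32,\dots,32F\ell$, set $p\leftarrow\Halve(p,D)$. Then output $p$. Writing $H=D/(16\ell)=2^jF$, the estimate at $p'$ is computed as follows.
\begin{enumerate}
\item Take any label from $\Read(p')$, with first entry $z\bmod256F$. Let $f$ denote the frame of $z$, which is unknown to the algorithm.
\item Choose $\xi\in\F_q^\mu$ uniformly. For each nonzero $\tau\in\F_q$, let $z_\tau$ be the cell of frame $f$ at offset $\langle j\rangle+\tau\xi$. Its residue modulo $256F$ is known. Run
\[\Collect\big(\Fine(p',z_\tau),\ z_\tau,\ 1\big)\]
and keep the second entry of the label.
\item Decode these $q-1$ values to a polynomial in $\tau$ of degree at most $\mu$. Use its value at $0$ as a guess for $\lfloor z/H\rfloor\bmod256$.
\item Let $\Delta$ be $H$ times the integer of least absolute value that is congruent to the guess minus $\lfloor i/H\rfloor$ modulo $256$.
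\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:coarse}
$\Coarse$ makes $O(b(m))$ queries. If $i\notin\Omega_3$, then its output is within $16F\ell$ of $p_i$ except with probability $1/\Lambda$.
\end{lemma}
\begin{proof}
There are at most $\Lambda$ rounds, so the number of queries is $O(\Lambda\cdot\mu\cdot q\cdot\mu w^2)=O(\Lambda\mu^5\log^2\mu)=O(b(m))$. Initially $|p-p_i|\le4\delta n\le n/16$. In every round $256H$ divides $T$, so $G_f(\langle j\rangle)=\lfloor z/H\rfloor\bmod256$, also for the periodic extension.

Consider a round that starts with $|p-p_i|\le D$. Except with probability $7\eta$ we have $u\notin\Omega_2$. Then $u$ is good, the label belongs to a cell $z$ with $|z-u|\le3$, and frame $f$ is not bad. Each $z_\tau$ is uniform in this frame, so it lies in $\Omega_1$ with probability at most $\eta$. If $z_\tau\notin\Omega_1$, then \eqref{eq:drift} at $z_\tau$ gives $|p'-p_{z_\tau}|\le1.1\ell(F+3)\le16F\ell$. Lemmas~\ref{lem:fine} and~\ref{lem:collect} now show that each of the $q-1$ values is wrong with probability at most $\eta+1/\Lambda\le2\eta$.

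Since $\mu\le(q-1)/2$, step 3 succeeds whenever fewer than $(q-1)/4$ values are wrong. By Markov's inequality it fails with probability at most $8\eta$. Suppose it succeeds. As $|z-i|\le48H+3$, we have $|\lfloor z/H\rfloor-\lfloor i/H\rfloor|<128$, and so $\Delta=H(\lfloor z/H\rfloor-\lfloor i/H\rfloor)$. Hence $|\Delta-(u-i)|\le H+3\le D/(4\ell)$. The estimate is therefore accurate with probability at least $1-15\eta\ge3/4$. Take a union bound over the rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
To recover a piece, choose a uniformly random cell $i$ among its $B$ cells and run
\[\Collect\big(\Fine(\Coarse(i),i),\ i,\ B\big).\]
Apply $\Dec_0$ to the $B$ payloads of the piece. This takes $O(b(m))$ queries. Define $\ty$ by recovering every piece in this way with independent coins. A piece is computed only when it is needed, and is then remembered. Any $t$ consecutive bits meet $O(1+t/b(m))$ pieces, which proves the first item.

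If $i\notin\Omega_3$ and both searches succeed, then at most $\theta_0Bw$ payload bits are wrong, and the piece is correct. By \eqref{eq:density}, the expected fraction of wrong pieces is at most $O(\delta)+2/\Lambda=O(\delta)$. There are $\Theta(m/b(m))$ independent pieces. By Hoeffding's inequality, the fraction exceeds its mean by $\delta$ with probability at most $2^{-\sqrt m}$.
\end{proof}

\subsection{The Amortized Insdel Decoder}

\begin{theorem}\label{thm:compiler}
Let $\mathcal C_{\rm h}$ be a Hamming $(\alpha,\kappa,\delta,\eps)$-\aLDC\ with message length $k_{\rm h}$ and codeword length $m$.
\begin{enumerate}
\item[(a)] If its decoder is $t$-consecutive interval querying, possibly adaptively, then there is an Insdel
\[\big(O(\alpha(1+b(m)/t)),\ \kappa,\ \Omega(\delta),\ \eps+2^{-\sqrt m}\big)\text{-\aLDC}\]
with message length $k_{\rm h}$.
\item[(b)] If its decoder is non-adaptive and $\eps\le1/3$, then for all integers $1\le\lambda\le m$ and $b(m)\le t\le m$ there is an Insdel
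\[\big(O(\alpha),\ a\kappa,\ \Omega(\delta),\ 2^{-\lambda}\big)\text{-\aLDC}\]
with message length $ak_{\rm h}$, where $a=\Theta(\lambda t)$ depends only on $\lambda$ and $t$.
\end{enumerate}
In both cases the rate is $\Omega(k_{\rm h}/m)$.
\end{theorem}
\begin{proof}
For (a), apply $\Sync$ to the Hamming codeword and run the Hamming decoder on $\ty$. Theorem~\ref{thm:sync} with tolerance $\delta/C$ gives the claim.

For (b), first reduce the failure probability of $\mathcal C_{\rm h}$ to $\theta_0/4$ by a majority vote over $O(1)$ runs. Let $g=\lceil4\lambda/\theta_0^2\rceil$ and $a=\lfloor R_0gt\rfloor$. Cut the message into $k_{\rm h}$ chunks of $a$ bits, and encode each chunk with $\Enc_0$ into $gt$ bits. Taking the same coordinate from every encoded chunk gives a \emph{row} of $k_{\rm h}$ bits. Encode each of the $gt$ rows with $\mathcal C_{\rm h}$. Divide the rows into $g$ groups of $t$, and interleave each group so that its $t$ bits at any one position are consecutive. Let $\by$ be the concatenation of the groups, and output $\Sync(\by)$.

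An interval $I$ with $|I|\ge a\kappa$ meets an interval $J$ of chunks with $\kappa\le|J|\le3|I|/a$. For each group, choose fresh coins and use them to decode $J$ in all $t$ rows. Because the decoder is non-adaptive, this reads $O(\alpha|J|)$ intervals of $t$ bits of $\ty$. Each interval costs $O(t)$ queries, since $b(gtm)=O(b(m))$. Finally, apply $\Dec_0$ to each chunk in $J$. The total number of queries is $O(g\alpha|J|t)=O(\alpha|I|)$.

Let the edit tolerance be $\theta_0\delta/(4C)$. Except with probability $2^{-\sqrt{gtm}}\le2^{-\lambda-1}$, the word $\ty$ has at most a $\theta_0\delta/4$ fraction of errors. Fix such a $\ty$. At most a $\theta_0/4$ fraction of the rows have more than $\delta m$ errors, so the expected fraction of wrongly decoded rows is at most $\theta_0/2$. The groups use independent coins. Hence this fraction exceeds $\theta_0$ with probability at most $\exp(-\theta_0^2g/2)\le2^{-\lambda-1}$. Otherwise $\Dec_0$ succeeds on all chunks in $J$.
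\end{proof}

With $t=\kappa=1$, part (a) converts any Hamming \LDC\ into an Insdel \LDC\ and multiplies the locality by only $O(b(m))$.

\section{Ideal Insdel \aLDC s for Worst-Case Errors}\label{sec:worst}

\subsection{An Ideal Hamming \aLDC}\label{sub:hamming}

Fix a large integer $d$, and let
\[s=d\lfloor2^d/d\rfloor,\qquad K=2^s,\qquad M=s2^d .\]
Then $2^{d-1}\le s\le2^d$ and $M\le2s^2$. We use the polynomial design of Nisan and Wigderson \cite{NW94}. The bound below is a weak design property in the sense of \cite{RRV02}; see also \cite{HR03}.

\begin{lemma}\label{lem:design}
There are explicit sets $S_1,\dots,S_K\subseteq[M]$ of size $s$ with $\sum_{j=1}^K2^{|S_i\cap S_j|}\le4K$ for every $i$.
\end{lemma}
\begin{proof}
Fix $E\subseteq\F_{2^d}$ of size $s$, and identify $[M]$ with $E\times\F_{2^d}$. Let the sets be the graphs on $E$ of the $K$ polynomials of degree less than $s/d$. The sum counts the pairs $(j,J)$ with $J\subseteq E$ such that polynomials $i$ and $j$ agree on $J$. So it equals
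\[\sum_{J\subseteq E}\max\{1,K2^{-d|J|}\}\le2^s+K(1+2^{-d})^s\le4K.\qedhere\]
\end{proof}

Let $P$ be a prime with $K^2<P<2K^2$. Choose distinct elements $\gamma(j,\sigma)\in\F_P$ for the $K^2$ pairs with $j\in[K]$ and $\sigma\in\{0,1\}^{S_j}$. Let $\nu(\gamma)=(1,\gamma,\dots,\gamma^{4K-1})$. Any $4K$ of these vectors, at distinct points, are linearly independent.

The \emph{array code} takes $K$ functions $x_1,\dots,x_K:\{0,1\}^M\to\F_P$ and outputs the function $\hat y:\{0,1\}^M\to\F_P^{4K}$ defined by
\[y(\omega)=\sum_{j=1}^Kx_j(\omega)\,\nu\big(\gamma(j,\omega|_{S_j})\big),\qquad
\hat y(a)=\sum_{\omega\in\{0,1\}^M}(-1)^{\langle a,\omega\rangle}y(\omega).\]
Let $V_i=\{a:a|_{S_i}=0\}$. This is a subgroup of $\{0,1\}^M$ of index $K$.

\begin{lemma}\label{lem:coset}
For every $i$, the restriction of $\hat y$ to any one coset of $V_i$ determines $x_i$.
\end{lemma}
\begin{proof}
Let the coset be $\{a:a|_{S_i}=u\}$. Write $a=(u,a')$ and $\omega=(\sigma,\omega')$, where the first part lies in $\{0,1\}^{S_i}$. Then
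\[\hat y(u,a')=\sum_{\omega'}(-1)^{\langle a',\omega'\rangle}z(\omega'),\qquad\text{where}\quad
z(\omega')=\sum_{\sigma}(-1)^{\langle u,\sigma\rangle}y(\sigma,\omega').\]
Since $P$ is odd, the transform over $\omega'$ is invertible, and we learn every $z(\omega')$.

Fix $\omega'$. As $\sigma$ varies, $(\sigma,\omega')|_{S_j}$ takes $2^{|S_i\cap S_j|}$ values. By Lemma~\ref{lem:design}, $z(\omega')$ is a linear combination of at most $4K$ known vectors $\nu(\gamma)$. They are independent, so we can solve for the coefficients. The coefficient of $\nu(\gamma(i,\sigma))$ is $(-1)^{\langle u,\sigma\rangle}x_i(\sigma,\omega')$.
\end{proof}

We now protect the cosets against errors. Let $Q=2^M$, and identify $\{0,1\}^M$ with the additive group of $\F_Q$. Partition $\F_Q$ into sets $U_1,\dots,U_4$ of size $Q/4$. An element of $\F_P$ can hold $2s$ message bits and can be written with $2s+1$ bits.

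\begin{construction}\label{con:hamming}
Let $\rho\ge1$ be an integer. For each $h\in U_1$ we use $\rho$ copies of the array code, all holding different message bits. The message length is $\rho k_0$, where $k_0=sKQ^2/2$. The message consists of $K$ consecutive \emph{blocks} of equal length, and block $i$ supplies the function $x_i$ of every copy.

\begin{algo}{$\Enc(\bx)$}
\begin{enumerate}
\item For $h\in U_1$ and $a\in\F_Q$, let $X(h,a)$ list the values $\hat y(a)$ of the $\rho$ copies assigned to $h$. Write these $4K(2s+1)\rho$ bits as a vector in $\F_Q^W$, where $W=\lceil4K(2s+1)\rho/M\rceil$.
\item For $c=1,\dots,4$, interpolate the polynomial map $\Phi_c:\F_Q^2\to\F_Q^W$ that has degree less than $Q/4$ in each variable and agrees with $X$ on $U_1\times U_c$.
\item For each $(h,a)\in\F_Q^2$, output the \emph{symbol} $\Enc_0(\Phi_1(h,a),\dots,\Phi_4(h,a))$.
\end{enumerate}
\end{algo}

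\begin{algo}{Decoding block $i$}
\begin{enumerate}
\item Choose $\beta,u\in\F_Q$ uniformly and independently.
\item For each $v\in V_i$, read the $Q$ symbols on the line $\{(h,\ \beta h+u+v):h\in\F_Q\}$ and apply $\Dec_0$ to each. Decode every coordinate of $\Phi_1,\dots,\Phi_4$ on this line as a polynomial in $h$ of degree less than $Q/2$.
\item For each $h\in U_1$, this gives $X(h,\cdot)$ on the coset $\beta h+u+V_i$. Apply Lemma~\ref{lem:coset} to every copy.
\end{enumerate}
\end{algo}
To decode an interval, decode every block that it meets.
\end{construction}

\begin{theorem}\label{thm:hamming}
For every large $k$, there is a constant-rate Hamming $(O(1),\kappa,\Omega(1),1/3)$-\aLDC\ with message length $k$, a non-adaptive decoder, and $\kappa\le2k\cdot2^{-\sqrt{\log k}/9}$.
\end{theorem}
\begin{proof}
Take the largest $d$ with $k_0\le k$. Let $\rho=\lceil k/k_0\rceil$, and pad the message to length $\rho k_0\le2k$. We have $k_0\le2^{5s^2}$, and increasing $d$ by one multiplies $s$ by at most $4$. Hence $k<2^{80s^2}$, so $s\ge\sqrt{\log k}/9$. Let $\kappa=\rho k_0/K$ be the block length. It satisfies the stated bound.

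Since $M\le4K(2s+1)$, a symbol has $O(Ks\rho)$ bits. So $n=O(Q^2Ks\rho)=O(k)$. Decoding a block reads $Q/K$ lines, that is, $n/K$ bits. An interval with $|I|\ge\kappa$ therefore costs at most $(3|I|/\kappa)(n/K)=O(|I|)$ queries. The queries depend only on $I$ and the coins.

Let $\delta=\theta_0/200$, and fix any word that is $\delta$-Hamming-close to the codeword. Call a symbol \emph{bad} if more than a $\theta_0$ fraction of its bits are wrong. At most $Q^2/200$ symbols are bad. For fixed $v$, the values $\beta h+u+v$ for $h\in\F_Q$ are uniform and pairwise independent. So the number of bad symbols on the line has mean and variance at most $Q/200$. By Chebyshev's inequality, it reaches $Q/4$ with probability at most
\[\frac{Q/200}{(Q/8)^2}<\frac1{3Q}.\]
Each $\Phi_c$ has total degree less than $Q/2$, so a line with fewer than $Q/4$ bad symbols is decoded exactly. An interval meets at most $K$ blocks, and so uses at most $Q$ lines. With probability at least $2/3$ all of them are decoded exactly, and Lemma~\ref{lem:coset} then gives the correct output.
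\end{proof}

\subsection{The Ideal Insdel \aLDC\ Construction}

\begin{corollary}\label{cor:main}
For every large $k$, there is a constant-rate Insdel
\[\Big(O(1),\ k/2^{\Omega(\sqrt{\log k})},\ \Omega(1),\ 2^{-k^{1/3}}\Big)\text{-\aLDC}\]
with message length $k$.
\end{corollary}
\begin{proof}
Let $\lambda=\lceil k^{1/3}\rceil$ and $t=b(k)$, and let $a=\Theta(\lambda t)$ be as in Theorem~\ref{thm:compiler}(b). Take the code of Theorem~\ref{thm:hamming} with message length $k_{\rm h}=\lceil k/a\rceil\ge\sqrt k$. Its codeword length $m=\Theta(k_{\rm h})$ satisfies $\lambda\le m$ and $b(m)\le t\le m$. Apply Theorem~\ref{thm:compiler}(b), and pad the message to length $ak_{\rm h}\le2k$. The resulting $\kappa$ is at most $2ak_{\rm h}2^{-\sqrt{\log k_{\rm h}}/9}=k/2^{\Omega(\sqrt{\log k})}$.
\end{proof}

\subsection{The Limit of the Construction}

The exponent $\sqrt{\log k}$ arises because the array code has $2^{\Theta(\log^2K)}$ layers $\omega$. Lemma~\ref{lem:coset} sums over the cosets of the subgroup $H_i$ of vectors supported on $S_i$. It uses two facts about each such coset: the evaluation points of block $i$ are distinct, and there are $O(K)$ evaluation points in total. We show that no other choice of group, subgroups or evaluation points achieves these two facts with substantially fewer layers. The argument is in the spirit of the lower bound for weak designs in \cite{RRV02}. It is not a lower bound for general \aLDC s.

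\begin{proposition}\label{prop:limit}
Let $A$ be a finite abelian group with subgroups $H_1,\dots,H_K$ of size at least $K$. Let $\gamma_1,\dots,\gamma_K$ be functions on $A$, and let $\Gamma\ge2$. Suppose that for every $i$ and every coset $Z$ of $H_i$, the function $\gamma_i$ is injective on $Z$ and $\sum_j|\gamma_j(Z)|\le\Gamma K$. Then $\log|A|\ge(\log K)^2/(2\log\Gamma)$.
\end{proposition}
\begin{proof}
Let $\omega$ be uniform in $A$. For a subgroup $H$, let $h_j(H)$ be the entropy of $\gamma_j(\omega)$ given the coset $\omega+H$. This is monotone in $H$. It is also subadditive: $h_j(H+H')\le h_j(H)+h_j(H')$. Indeed, the cosets $\omega+H$ and $\omega+H'$ are independent given $\omega+H+H'$, and $\Ent(X)\le\Ent(X\mid U)+\Ent(X\mid V)$ whenever $U$ and $V$ are independent. Injectivity gives $h_j(H)=\log|H|$ for $H\subseteq H_j$. Jensen's inequality gives $\E_j\,h_j(H_i)\le\log\Gamma$ for every $i$.

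Choose $i_0,i_1,\dots\in[K]$ uniformly and independently. Let $J_l=H_{i_0}+\dots+H_{i_{l-1}}$, with $J_0=\{0\}$. Then
\[\log|H_{i_l}\cap J_l|=h_{i_l}(H_{i_l}\cap J_l)\le h_{i_l}(J_l)\le\sum_{l'<l}h_{i_l}(H_{i_{l'}}).\]
The right side has expectation at most $l\log\Gamma$. Hence $\E[\log|J_{l+1}|-\log|J_l|]\ge\log K-l\log\Gamma$. Summing over $0\le l\le\lfloor\log K/\log\Gamma\rfloor$ proves the claim.
\end{proof}

\section{Ideal Insdel \aLDC s in Private-key Settings}\label{sec:private}

We consider one message per key, as in the explicit private-key construction of \cite{BZ25b}.

\begin{definition}[\paLDC]\label{def:private}
A code whose encoder and decoder share a random secret key is an Insdel $(\alpha,\kappa,\delta,\eps)$-\paLDC\ if the following holds for every adversary, even a computationally unbounded one. The adversary chooses $\bx$ and sees its encoding. It then outputs a $\delta$-edit-close word and an interval $I$ with $|I|\ge\kappa$. The decoder makes at most $\alpha|I|$ queries and outputs $\bx[I]$ with probability at least $1-\eps$, over the key and all coins.
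\end{definition}

\subsection{The Ideal Insdel \paLDC\ Construction}

We use the secret permutation and mask of \cite{Lip94,OPS07}, applied to short segments as in \cite{BZ25b}. We encode the message at two chunk sizes, so that short intervals do not pay for the union bound that long intervals need.

\begin{construction}\label{con:private}
Let $t=b(k)$. For a large constant integer $C'$, let
\[g_1=C'\lceil\log(1/\eps)+\log\log k\rceil,\qquad g_2=C'\lceil\log(1/\eps)+\log k\rceil,\qquad a_c=\lfloor R_0g_ct\rfloor .\]
For each $c\in\{1,2\}$, cut the message into chunks of $a_c$ bits, padding the last one. Encode each chunk with $\Enc_0$ into $g_c$ \emph{segments} of $t$ bits. Let $N$ be the total number of segments and $m=Nt$. The key is a uniform permutation $\pi$ of $[N]$ and a uniform mask in $\{0,1\}^m$. Let $\by$ be the concatenation of the segments in the order given by $\pi$, plus the mask. The codeword is $\Sync(\by)$.

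On input $I$, the decoder uses $c=1$ if $|I|<a_2$ and $c=2$ otherwise. For each chunk of that size that meets $I$, it reads the segments from $\ty$, removes the mask and applies $\Dec_0$.
\end{construction}

\begin{theorem}\label{thm:private}
For every large $k$ and $2^{-k^{1/3}}\le\eps\le1/3$, Construction~\ref{con:private} is a constant-rate Insdel $(O(1),\kappa,\Omega(1),\eps)$-\paLDC\ with
\[\kappa=O\big(\log k\,(\log\log k)^6\,(\log(1/\eps)+\log\log k)\big).\]
\end{theorem}
\begin{proof}
Let $\kappa=a_1$ and $\delta=\theta_0/(2C)$. Since $a_2\le k$, we have $k\le m=O(k)$. A chunk costs $O(g_ct)=O(a_c)$ queries, and $I$ meets at most $3|I|/a_c$ chunks. So the amortized locality is constant.

Because of the mask, $\by$ is uniform and independent of $(\bx,\pi)$. Hence $\pi$ is independent of $(\bx,\by,\tY,I,\ty)$. Except with probability $2^{-\sqrt m}\le\eps/2$, the word $\ty$ has at most a $\theta_0/2$ fraction of errors. Fix such an outcome. The positions of the $g_c$ segments of a chunk are a uniform sample without replacement. So the chunk has more than a $\theta_0$ fraction of errors with probability at most $\exp(-\theta_0^2g_c/2)$. The decoder uses at most $a_2/a_1+2=O(\log k)$ chunks when $c=1$, and at most $k$ chunks when $c=2$. For large $C'$, the union bound is at most $\eps/2$ in both cases.
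\end{proof}

In the game of \cite{BZ25b}, the adversary wins if, for the chosen key, \emph{some} interval is decoded wrongly with probability above a given threshold. Take the threshold $\sqrt\eps$. By Markov's inequality and a union bound over intervals, the adversary wins with probability at most $k^2\sqrt\eps$. Setting $\eps=k^{-\log\log k}$ gives the following.

\begin{corollary}
In the one-message game of \cite{BZ25b}, there is an ideal Insdel \paLDC\ with negligible error and $\kappa=O(\log^2n\,(\log\log n)^7)$.
\end{corollary}

\subsection{A Lower Bound}

We combine the random subset argument of Katz and Trevisan \cite{KT00} with a random rotation of the codeword. The rotation spreads out the queries even when the channel does not know the key.

\begin{theorem}\label{thm:lower}
Consider a private-key Insdel code of length $n$, rate $R\le1$ and constant error tolerance $\delta$. Suppose that a possibly adaptive decoder recovers each message bit with $q$ queries and failure probability $\eps\le1/3$. Then
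\[q=\Omega\Big(\frac{\log n}{\log(2/R)}\Big)\qquad\text{and}\qquad q=\Omega\big(\min\{n,\log(1/\eps)\}\big).\]
In particular, every ideal Insdel \paLDC\ with $2^{-n}\le\eps\le1/3$ has $\kappa=\Omega(\log(n/\eps))$.
\end{theorem}
\begin{proof}
Let $\bx$ be uniform, let $\bY$ be its encoding, and let $S=\lfloor\delta n\rfloor$.

For the first bound, the channel rotates $\bY$ cyclically by a uniform $\sigma\in\{0,\dots,S-1\}$. This costs at most $2\delta n$ edits. Let $p=R/50$, and suppose for contradiction that $(4/p)^q\le S/400$. Let $W$ contain each position of $\bY$ independently with probability $p$.

Fix the key, the message, all coins and an index $i$. The decoder is then a decision tree, and we may assume that every path reads exactly $q$ distinct positions. Let $Q_\sigma$ be the set of positions of $\bY$ that it reads under rotation $\sigma$. The tree has fewer than $2^q$ query nodes, so each position lies in fewer than $2^q$ of these sets. Each $Q_\sigma$ therefore meets at most $q2^q\le4^q$ of them.

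Let $Z$ count the $\sigma$ with $Q_\sigma\subseteq W$, and let $Z^+$ count those among them for which the decoder is correct. Put $\zeta=\E Z=Sp^q$. Then $\mathrm{Var}\,Z\le4^q\zeta\le\zeta^2/400$, so $\E|Z-\zeta|\le\zeta/20$. An observer who knows the key, $W$ and $\bY|_W$ can simulate the decoder and find the rotations counted by $Z$. The observer picks one of them at random and outputs the decoder's answer. This is correct with probability $Z^+/Z$, read as $0$ if $Z=0$, and
\[\frac{Z^+}{Z}\ge\frac{Z^+}{\zeta}-\frac{|Z-\zeta|}{\zeta}.\]
The expectation of $Z^+/\zeta$ over $W$ is the fraction of rotations on which the decoder is correct. Averaging over everything, the observer predicts $x_i$ with probability at least $2/3-1/20>0.6$.

This holds for every $i$. By Fano's inequality, $\bY|_W$ carries at least $0.029k$ bits of information about $\bx$, given the key and $W$. But its expected length is $pn=0.02k$, a contradiction. Hence $q>\log(S/400)/\log(200/R)$.

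For the second bound, assume $q\le S/2$. The channel draws a uniform word $\boldsymbol r\in\{0,1\}^n$ and copies it into $\bY$ on a uniform set of $S$ positions. With probability at least $(S/(2n))^q$, this set contains every position that the decoder would read in $\boldsymbol r$. This event is independent of $\bx$, and when it occurs the answer is independent of $\bx$ too. So $\eps\ge\frac12(S/(2n))^q$.

Finally, a \paLDC\ recovers any bit with $\alpha\kappa$ queries, by decoding an interval of length $\kappa$ that contains it.
\end{proof}

It follows that $b(m)$ cannot be replaced by $o(\log m)$ in Theorem~\ref{thm:sync}. If it could, we would permute and mask the message bits with a secret key and apply $\Sync$. For small $\delta$, this constant-rate code would recover each bit with $o(\log n)$ queries and failure probability $C\delta+o(1)\le1/3$, contradicting Theorem~\ref{thm:lower}.

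\begin{thebibliography}{99}\small
\bibitem{BB21} A.~R. Block and J.~Blocki. Private and resource-bounded locally decodable codes for insertions and deletions. ISIT 2021.
\bibitem{BBGKZ20} A.~R. Block, J.~Blocki, E.~Grigorescu, S.~Kulkarni and M.~Zhu. Locally decodable/correctable codes for insertions and deletions. FSTTCS 2020.
\bibitem{BCGLZZ21} J.~Blocki, K.~Cheng, E.~Grigorescu, X.~Li, Y.~Zheng and M.~Zhu. Exponential lower bounds for locally decodable and correctable codes for insertions and deletions. FOCS 2021.
\bibitem{BZ25a} J.~Blocki and J.~Zhang. Amortized locally decodable codes. ISIT 2025. arXiv:2502.10538.
\bibitem{BZ25b} J.~Blocki and J.~Zhang. Amortized locally decodable codes for insertions and deletions. ITC 2025. arXiv:2507.03141.
\bibitem{BZ26} J.~Blocki and J.~Zhang. Amortized relaxed locally decodable codes. arXiv:2609.16332, 2026.
\bibitem{CXY20} R.~Cramer, C.~Xing and C.~Yuan. Efficient multi-point local decoding of Reed--Muller codes via interleaved codex. IEEE Trans. Inf. Theory, 2020.
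\bibitem{DJKLR02} A.~Deshpande, R.~Jain, T.~Kavitha, S.~V. Lokam and J.~Radhakrishnan. Better lower bounds for locally decodable codes. CCC 2002.
\bibitem{Gup24} M.~Gupta. Constant query local decoding against deletions is impossible. STOC 2024.
\bibitem{HS18} B.~Haeupler and A.~Shahrasbi. Synchronization strings: explicit constructions, local decoding, and applications. STOC 2018.
\bibitem{HR03} T.~Hartman and R.~Raz. On the distribution of the number of roots of polynomials and explicit weak designs. Random Structures \& Algorithms, 2003.
\bibitem{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc., 1963.
\bibitem{Jus72} J.~Justesen. A class of constructive asymptotically good algebraic codes. IEEE Trans. Inf. Theory, 1972.
\bibitem{KT00} J.~Katz and L.~Trevisan. On the efficiency of local decoding procedures for error-correcting codes. STOC 2000.
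\bibitem{KMRS17} S.~Kopparty, O.~Meir, N.~Ron-Zewi and S.~Saraf. High-rate locally correctable and locally testable codes with sub-polynomial query complexity. J. ACM, 2017.
\bibitem{Lip94} R.~J. Lipton. A new approach to information theory. STACS 1994.
\bibitem{NW94} N.~Nisan and A.~Wigderson. Hardness vs randomness. J. Comput. Syst. Sci., 1994.
\bibitem{OPS07} R.~Ostrovsky, O.~Pandey and A.~Sahai. Private locally decodable codes. ICALP 2007.
\bibitem{OP15} R.~Ostrovsky and A.~Paskin-Cherniavsky. Locally decodable codes for edit distance. ICITS 2015.
\bibitem{RTGE18} A.~S. Rawat, I.~Tamo, V.~Guruswami and K.~Efremenko. MDS code constructions with small sub-packetization and near-optimal repair bandwidth. IEEE Trans. Inf. Theory, 2018.
\bibitem{RRV02} R.~Raz, O.~Reingold and S.~Vadhan. Extracting all the randomness and reducing the error in Trevisan's extractors. J. Comput. Syst. Sci., 2002.
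\bibitem{SZ99} L.~J. Schulman and D.~Zuckerman. Asymptotically good codes correcting insertions, deletions, and transpositions. IEEE Trans. Inf. Theory, 1999.
\bibitem{TWB13} I.~Tamo, Z.~Wang and J.~Bruck. Zigzag codes: MDS array codes with optimal rebuilding. IEEE Trans. Inf. Theory, 2013.
\bibitem{YB17} M.~Ye and A.~Barg. Explicit constructions of high-rate MDS array codes with optimal repair bandwidth. IEEE Trans. Inf. Theory, 2017.
\end{thebibliography}

\appendix
\section{Further Discussion of Related Work}\label{app:related}

\paragraph*{Amortized Decoding}
Cramer, Xing and Yuan \cite{CXY20} save queries when decoding many points of a Reed--Muller code, but do not reach ideal parameters. The ideal codes of \cite{BZ25a,BZ25b} rely on a key or on a restricted channel. Those of \cite{BZ26} need neither and have $\kappa=\log^{2+o(1)}n$. However, they handle only Hamming errors, and their decoder may output $\bot$ on a corrupted word. The decoder of Corollary~\ref{cor:main} must return the message bits.

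\paragraph*{Codes for Distributed Storage}
Regenerating codes rebuild a lost node by reading a little from many other nodes. Zigzag codes \cite{TWB13} and the codes of Ye and Barg \cite{YB17} do so optimally, with exponentially many layers. Letting evaluation points depend on the layer, and then summing layers, is the idea of \cite{YB17}. Rawat et al.\ \cite{RTGE18} reduce the number of layers by accepting slightly suboptimal repair, mainly for a constant number of parity nodes. Our setting needs linearly many disjoint recovery sets, and it must tolerate bit errors spread over all nodes.

\paragraph*{Local Decoding of Insertions and Deletions}
Indexed blocks with a short inner code go back to Schulman and Zuckerman \cite{SZ99}. Ostrovsky and Paskin-Cherniavsky \cite{OP15} made this approach local, Block et al.\ \cite{BBGKZ20} gave another compiler, and Block and Blocki \cite{BB21} carried it to private-key and resource-bounded settings. The locally decodable synchronization strings of Haeupler and Shahrasbi \cite{HS18} recover the index of a received symbol from its neighborhood. Our search avoids recovering any index in full.

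\paragraph*{Lower Bounds}
The argument of \cite{KT00} was extended to adaptive Hamming decoders in \cite{DJKLR02}. It does not apply to private-key Hamming codes, where one query can achieve constant error. For Insdel errors, Blocki et al.\ \cite{BCGLZZ21} proved exponential length lower bounds and Gupta \cite{Gup24} ruled out constant locality, in both cases also with a key. Theorem~\ref{thm:lower} is aimed at constant rate, where Theorem~\ref{thm:private} shows it to be nearly tight for constant failure probability.

\end{document}
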